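# A short proof for the planar two-center problem with outliers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agarwal and Phillips showed that two smallest congruent disks covering all but $k$ of $n$ points in the plane can be found in $O(k^7n\log^3n)$ expected time, or in $O(k^7n^{1+\delta})$ deterministic time. We give a simpler proof, which also improves the deterministic bound to $O(k^7n\log^6n)$. The geometry reduces to one inequality and the parallelogram law. The algorithm is a sliding-window scan followed by two ordinary binary searches.

## 1. Introduction

Let $P$ be a set of $n$ points in the plane. An *optimal $(2,k)$-center* is a pair of congruent closed disks, of the smallest possible radius $r^*$, that covers at least $n-k$ points of $P$. In asymptotic bounds, $k$ stands for $\max(k,1)$.

**Theorem.** An optimal $(2,k)$-center can be computed in $O(k^7n\log^3n)$ expected time by a Las Vegas algorithm, and in $O(k^7n\log^6n)$ time deterministically. In particular, the deterministic time is $O(k^7n^{1+\delta})$ for every $\delta>0$.

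**Previous work.** For $k=0$, Sharir [13] gave the first near-linear algorithm and Eppstein [7] obtained $O(n\log^2n)$ expected time. Cho, Oh, Wang and Xue [5] reached the optimal bound $O(n\log n)$.

For general $k$, the best bounds I know are those of Agarwal and Phillips [1] quoted in the abstract, and I know of no other proof of them. That proof has two parts.

- For well-separated disks, it develops a structure theory of levels in arrangements of unit disks and guesses a separating line. It then traverses an arrangement with a dynamic data structure and applies parallel parametric search.
- For nearly concentric disks, it uses a deterministic and a randomized matrix search, and a second dynamic data structure.

**What is new.** Our proof needs no disk arrangements, separating lines, parametric search, recursive matrix search or dynamic data structures. The main new step is Proposition 5. Let $R$ be the best radius obtained by splitting $P$ with two rays from one of $O(k^2)$ fixed points. If $R$ is not optimal, then $R$ itself identifies a set of far points that one of the disks cannot reach and that hold the other disk in place. This leaves only $O(k^4)$ candidate disks of any given radius. The deterministic bound is also new. The exponent of $k$ is unchanged.

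**Borrowed ideas.** Sorting around a common point of the two disks comes from [13, 7]. Cho et al. [5] use the midpoint of a farthest pair as such a point, and push the two disks toward each other. We push them toward fixed points instead. Lemma 1 is due to Matoušek [8], and both counting arguments use the method of Clarkson and Shor [6]. The static one-center structure in Section 5 is a variant of those of Buchin, Krallmann and Staals [3] and of Aronov, Farhana, Katz and Ramesh [2]. We prove all these ingredients in the form we use.

## 2. Preliminaries

We work in the real RAM and assume $n-k\ge3$, since otherwise $r^*=0$.

By standard symbolic perturbation [14], we assume that no three points are collinear or form a right triangle, no four are cocircular, and all distances are distinct. This loses nothing. The algorithm finds the two subsets to be covered, and by continuity, subsets that are optimal for arbitrarily small perturbations are optimal for the input.

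Besides the textbook $O(n\log n)$ algorithms for farthest pairs, envelopes of lines and farthest-point Delaunay triangulations [12], we use four general tools. The first three are deterministic.

- **(T1)** The smallest disk enclosing $n$ points can be found in $O(n)$ time [10].
- **(T2)** In an arrangement of $n$ planes in $\mathbb R^3$, there are $O(nk^2)$ edges with at most $k$ planes above them [6]. They can be listed in $O(n\log n+nk^2)$ time [4].
- **(T3)** Suppose an oracle reports the position of an unknown point of $\mathbb R^2$ relative to any query line. Then its position relative to $m\ge2$ given lines can be found with $O(\log m)$ queries and $O(m)$ further time [11].
- **(T4)** Let $w$ be a monotone function on the subsets of an $m$-element set. Suppose that whenever $G\subseteq H$ and $w(G)=w(H)$, every element whose addition raises $w(H)$ also raises $w(G)$. Suppose also that every set has a subset of size at most 3 with the same value. Then such a subset of the whole set can be found in $O(m)$ expected steps, each evaluating $w$ on at most 4 elements [9].

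For $Q\subseteq P$, let $\operatorname{md}(Q)$ be its unique smallest enclosing disk. By general position, at most three points of $P$ lie on its boundary. They all belong to $Q$, and their own smallest enclosing disk is $\operatorname{md}(Q)$. We call them the *support*.

Let $\operatorname{rad}_t(Q)$ be the least radius of a disk covering all but at most $t$ points of $Q$, with $\operatorname{rad}_t(\emptyset)=0$.

**Lemma 1.** The values $\operatorname{rad}_0(Q),\dots,\operatorname{rad}_k(Q)$, and disks attaining them, can be found by computing $\operatorname{md}(Q\setminus Z)$ for $O(k^3)$ sets $Z$ of size at most $k$, with $O(k)$ overhead per set.

*Proof.* Assume $Q\neq\emptyset$. Call $Z\subsetneq Q$ *exposed* if all its points lie outside $\operatorname{md}(Q\setminus Z)$. Putting back discarded points that the disk covers anyway does not change the disk. So $\operatorname{rad}_t(Q)$ is attained by an exposed set of size at most $t$.

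Sample each point of $Q$ independently with probability $1/(k+1)$. For an exposed $Z$ with $|Z|\le k$, the sample avoids $Z$ and contains the support of $\operatorname{md}(Q\setminus Z)$ with probability at least $1/(e(k+1)^3)$. In that event the sample's smallest disk is $\operatorname{md}(Q\setminus Z)$, which determines $Z$. These events are therefore disjoint, and there are $O(k^3)$ such sets.

For an exposed $Z\ne\emptyset$, choose $x\in Z$ minimizing the radius of $D=\operatorname{md}((Q\setminus Z)\cup\{x\})$. Then $x\in\partial D$. If $D$ contained another $y\in Z$, minimality would give $D=\operatorname{md}((Q\setminus Z)\cup\{y\})$, although this set lacks the support point $x$. So $Z\setminus\{x\}$ is exposed, and its disk has $x$ in its support.

We can thus generate the exposed sets in order of size. Start from $\emptyset$, try adding each support point, and discard duplicates and sets that are not exposed. ∎

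For $A\subseteq P$, put
$$\operatorname{cost}(A)=\min_{0\le t\le k}\max\{\operatorname{rad}_t(A),\ \operatorname{rad}_{k-t}(P\setminus A)\}.$$
By Lemma 1 and (T1), we can *evaluate* $A$ in $O(k^3n)$ time, that is, compute $\operatorname{cost}(A)$ and a solution of that radius. In particular $\operatorname{cost}(A)\ge r^*$.

For the analysis, fix a set $S$ of $n-k$ points covered by an optimal solution. Fix also a partition $S=X_1\cup X_2$ in which each part fits in a disk of radius $r^*$. Taking $t=|A\setminus S|$ shows:

$$\text{if } S\cap A \text{ and } S\setminus A \text{ each fit in a disk of radius }\rho,\text{ then }\operatorname{cost}(A)\le\rho. \tag{1}$$

## 3. The geometry

**Lemma 2.** In $O(kn\log n)$ time we can list $O(k^2)$ *candidate pairs* of points of $P$, one of which is the farthest pair $\{a,b\}$ of $S$.

*Proof.* Repeatedly remove the farthest pair from $P$, stopping after $k+1$ rounds or when fewer than two points remain. If neither $a$ nor $b$ is removed, we obtain $k+1$ disjoint pairs longer than $ab$. Each contains a point outside $S$, which is impossible.

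So one of the two, say $a$, is removed. Every point farther from $a$ than $b$ lies outside $S$. It therefore suffices to pair each removed point with the $k+1$ points of $P$ farthest from it. ∎

For each candidate pair, with midpoint $o$ and length $d$, call the points
$$o+\tfrac d6(i,j),\qquad i,j\in\{-4,\dots,4\},$$
*anchors*. There are $O(k^2)$ anchors, and they include the midpoints.

Sort $P$ cyclically by direction around an anchor. Ties are broken arbitrarily, and a point equal to the anchor is given any direction. A *window* is a cyclic interval of such an order, possibly empty or full. Define
$$R=\text{the least cost of a window around any anchor}.$$

**Lemma 3.** If two disks of radius $\rho$ cover $S$ and both contain an anchor $z$, then $R\le\rho$.

*Proof.* If the disks coincide, use the empty window. Otherwise enlarge both to any radius $\rho'>\rho$, so that $z$ is interior to both. The rays from $z$ through the two crossing points of the circles cut the plane into two wedges. The union of the disks coincides with the first disk in one wedge and with the second disk in the other. The points of $P$ in a wedge form a window, so $R\le\rho'$ by (1). ∎

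Suppose a finite set $X$ fits in a disk of radius $\rho$. Among all radius-$\rho$ disks containing $X$, take one whose center is closest to a given point $z$. We call it the disk of $X$ *pushed toward $z$*.

**Lemma 4.** If the pushed disk has center $c\ne z$, then its boundary contains points $u,v\in X$, possibly equal, with $c\in\operatorname{conv}\{z,u,v\}$. They satisfy
$$|u-z|^2+|v-z|^2\ \ge\ 2\rho^2+2|c-z|^2. \tag{2}$$

*Proof.* Let $T$ be the set of points of $X$ on the boundary. If $c\notin\operatorname{conv}(T\cup\{z\})$, a small move of $c$ toward this hull brings it closer to $z$ and to every point of $T$. This contradicts the choice of $c$.

So the ray from $z$ through $c$ meets $\operatorname{conv}T$ at or beyond $c$. Its last point in $\operatorname{conv}T$ lies on a segment $uv$ with $u,v\in T$, and then $c\in\operatorname{conv}\{z,u,v\}$.

Take $c$ as the origin. Then $\langle u,u+v\rangle=\langle v,u+v\rangle=\frac12|u+v|^2$. If $\langle z,u+v\rangle>0$, all three of $z,u,v$ have positive inner product with $u+v$, so their hull misses the origin. Hence $\langle z,u+v\rangle\le0$, and expanding the squares gives (2). ∎

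For each endpoint $b$ of a candidate pair, define its set of *far points*
$$F_b=\{p\in P:\ |p-b|\ge2R\}.$$
Call a disk with center $c$ *$b$-pinned* if

- it misses at most $k$ points of $F_b$, and
- its boundary contains distinct $u,v\in F_b$ with $c\in\operatorname{conv}\{b,u,v\}$.

**Proposition 5.** Let $r^*\le\rho<R$. For some endpoint $b$ of a candidate pair, either $\operatorname{cost}(F_b)\le\rho$, or $\operatorname{cost}(P\cap D)\le\rho$ for some $b$-pinned disk $D$ of radius $\rho$.

*Proof.* Let $\{a,b\}$ be the farthest pair of $S$, with midpoint $o$ and length $d$.

*First, $d>2\rho$.* By Jung's theorem, $S$ lies in a disk of radius $d/\sqrt3$. This disk contains $o$, so its center is within $d\sqrt2/12$ of an anchor $z$. Since $1/\sqrt3+\sqrt2/12<1/\sqrt2$, all of $S$ is within $d/\sqrt2$ of $z$. Push the radius-$\rho$ disks of $X_1$ and $X_2$ toward $z$. If $d\le2\rho$, the left side of (2) is at most $4\rho^2$, so both disks contain $z$. Lemma 3 then gives $R\le\rho$, a contradiction.

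We may therefore assume $a\in X_1$ and $b\in X_2$. Push the radius-$\rho$ disk of $X_1$ toward $b$, and that of $X_2$ toward $a$.

*One of the two centers is at distance at least $R$ from $o$.* Otherwise we could enlarge both disks, to a common radius less than $R$, so that both contain the anchor $o$. This contradicts Lemma 3. By symmetry, assume that the disk $D\supseteq X_1$ has center $c$ with $|c-o|\ge R$.

*The points holding $D$ are far.* Since $d>2\rho$, we have $c\ne b$. Take $u,v$ from Lemma 4 with $z=b$. Use (2), then the bounds $|c-a|\le\rho$ and $|v-b|\le|a-b|$, and then the parallelogram law:
$$
\begin{aligned}
|u-b|^2&\ \ge\ 2\rho^2+2|c-b|^2-|v-b|^2\\
&\ \ge\ 2|c-a|^2+2|c-b|^2-|a-b|^2\ =\ 4|c-o|^2\ \ge\ 4R^2.
\end{aligned}\tag{3}
$$
Thus $u\in F_b$, and likewise $v\in F_b$.

Every point of $X_2$ is within $2\rho<2R$ of $b$, so $X_2\cap F_b=\emptyset$. Hence $D$ contains $S\cap F_b$ and misses at most $k$ points of $F_b$.

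If $u\ne v$, then $D$ is $b$-pinned. Since $S\setminus D\subseteq X_2$, (1) gives $\operatorname{cost}(P\cap D)\le\rho$.

If $u=v$, then $|v-b|=|c-b|+\rho$, and the right side of the first line of (3) equals $(|c-b|-\rho)^2$. As $\rho<R$, this forces $|c-b|-\rho\ge2R$, so $X_1\subseteq F_b$. Thus $S\cap F_b=X_1$, and (1) gives $\operatorname{cost}(F_b)\le\rho$. ∎

## 4. The algorithm

We need one static data structure for ordinary smallest enclosing disks. It is built in Section 5.

**Lemma 6.** A set $C\subseteq P$ can be preprocessed deterministically in $O(|C|\log n)$ time so that the following holds. The smallest disk enclosing the union of any $m\le n$ preprocessed sets can be found in $O(m\log^5n)$ deterministic time, or in $O(m\log^2n)$ expected time.

### Phase 1: compute $R$ with a sliding window

Fix an anchor, and let $p_1,\dots,p_n$ be the order around it, with indices modulo $n$. Build a balanced binary tree on this order. Preprocess the block of points below each node by Lemma 6, in $O(n\log^2n)$ total time. A window with at most $k$ points removed is a disjoint union of $O(k\log n)$ blocks.

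Fix $t\in\{0,\dots,k\}$. For $0\le i<n$ and $i\le j\le i+n$, put
$$f(i,j)=\operatorname{rad}_t\{p_{i+1},\dots,p_j\},\qquad g(i,j)=\operatorname{rad}_{k-t}\{p_{j+1},\dots,p_{i+n}\}.$$
Let $j(i)$ be the least $j$ with $f(i,j)\ge g(i,j)$. It exists because $g(i,i+n)=0$. As $j$ grows, $f$ is nondecreasing and $g$ is nonincreasing. So for fixed $i$, the minimum of $\max(f,g)$ is attained at $j(i)$ or $j(i)-1$.

Moreover $j(i+1)\ge j(i)$, because for $i+1\le j<j(i)$,
$$f(i+1,j)\le f(i,j)<g(i,j)\le g(i+1,j).$$
One forward scan with two pointers therefore minimizes $\max(f,g)$ using $O(n)$ values of $f$ and $g$. We compute each value by Lemmas 1 and 6.

Over all anchors and all $t$, we compute
$$O(k^2)\cdot(k+1)\cdot O(n)\cdot O(k^3)=O(k^6n)$$
smallest disks, each for a union of $O(k\log n)$ blocks. So we obtain $R$, and a solution of that radius, in $O(k^7n\log^3n)$ expected time or $O(k^7n\log^6n)$ deterministic time.

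### Phase 2: two binary searches

From now on we keep the best solution seen so far, starting with that of Phase 1. First evaluate all $O(k^2)$ sets $F_b$. It remains to search the pinned disks.

**Lemma 7.** For each $b$ and $\rho$, there are $O(k^2)$ $b$-pinned disks of radius $\rho$.

*Proof.* Let $D$, with center $c$, be pinned by $u,v$, and let $c'\ne c$. Since $c\in\operatorname{conv}\{b,u,v\}$, some $x\in\{b,u,v\}$ has $\langle x-c,c'-c\rangle\le0$, and hence $|x-c'|>|x-c|$. So among radius-$\rho$ disks containing $u$ and $v$, the disk $D$ is the unique one with center closest to $b$.

Sample each point of $F_b$ independently with probability $1/(k+1)$. With probability at least $1/(e(k+1)^2)$, the sample contains $u,v$ and lies in $D$. In that event $D$ is the unique disk of the sample pushed toward $b$. These events are disjoint for distinct $D$. ∎

**Tracks.** Fix $b$. For distinct $u,v\in F_b$, the circumcenters of the triples $u,v,p$ with $p\in F_b$ cut the bisector of $uv$ into closed *edges*. As a center moves in the interior of an edge, the disk through $u,v$ misses a fixed subset of $F_b$. Call the edge *shallow* if this subset has at most $k$ points.

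A disk through $u,v$ misses at most $k$ points of $F_b$ exactly when its center lies on a shallow edge. (At a circumcenter, take the adjacent edge on which the third point is covered.)

Associate with $p\in F_b$ the plane $h_p(c)=|p|^2-2\langle p,c\rangle$. Then $|p-c|>|u-c|$ if and only if $h_p(c)>h_u(c)$. So the shallow edges are the projections of the edges listed by (T2).

Clip each shallow edge to its triangle $buv$, and call each nonempty result a *track*. The tracks describe exactly the $b$-pinned disks. A track $\tau$ lies on one side of the line $uv$, so the radius is strictly monotone along it. Thus $\tau$ gives a continuous family of disks $D_\tau(\rho)$, indexed by the radii $\rho$ in a closed interval $I_\tau$.

Over all $b$ there are $O(k^4n)$ tracks, found in $O(k^4n\log n)$ time. A circle passes through at most three input points, so a $b$-pinned disk belongs to at most six tracks of $b$. By Lemma 7, **each $\rho$ lies in only $O(k^4)$ intervals $I_\tau$.**

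**Test($\rho$).** Evaluate $P\cap D_\tau(\rho)$ for every track $\tau$ with $\rho\in I_\tau$. Report whether the best solution seen so far has radius at most $\rho$.

A test takes $O(k^4\cdot k^3n)=O(k^7n)$ time. It reports yes if and only if $r^*\le\rho$. This is immediate for $\rho<r^*$ and for $\rho\ge R$, and it is Proposition 5 in between.

**The search.**

1. Sort the list consisting of $0$, $R$ and the endpoints of all intervals $I_\tau$. By binary search with Test, find consecutive values $\alpha<r^*\le\beta$.
2. For each of the $O(k^4)$ tracks with $\beta\in I_\tau$, with defining pair $u,v$, add to the list the circumradii of $u,v,p$ for all $p\in P\setminus\{u,v\}$. Sort and search again, obtaining consecutive values $\alpha'<r^*\le\beta'$.
3. Run Test($\beta'$) and Test($(\alpha'+\beta')/2$). Return the best solution seen.

**Correctness.** If $r^*$ equals $R$, some $\operatorname{cost}(F_b)$, or $\beta'$, then an optimal solution has been seen.

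Otherwise $\alpha'<r^*<\beta'$, and Proposition 5 gives a track $\tau$ with $\operatorname{cost}(P\cap D_\tau(r^*))=r^*$. No endpoint of $I_\tau$ lies in $(\alpha,\beta)$, so $I_\tau\supseteq[\alpha,\beta]$ and $\tau$ was used in step 2. Hence no point of $P$ enters or leaves $D_\tau(\rho)$ as $\rho$ ranges over $(\alpha',\beta')$. The last test therefore evaluates the set $P\cap D_\tau(r^*)$ and finds an optimal solution.

**Time.** Phase 2 sorts $O(k^4n)$ numbers and runs $O(\log n)$ tests. It takes $O(k^7n\log n)$ deterministic time, which is dominated by the bounds for Phase 1. The Theorem follows once we prove Lemma 6.

## 5. Proof of Lemma 6

**Preprocessing.** Only hull vertices of $C$ can be farthest from a point, so discard the rest. Compute the farthest-point Delaunay triangulation. This is a triangulation of the convex polygon $C$ in which every diagonal $pq$ has a circle through $p,q$ with all other vertices strictly inside.

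Its dual tree has degree at most three, so some diagonal $pq$ leaves a constant fraction of the triangles on each side. Split $C$ along it into $C'$ and $C''$, both including $p$ and $q$. Recurse until at most three points remain. This gives a tree of depth $O(\log n)$ in $O(|C|\log n)$ time.

Consider a node with point set $C$ and diagonal $pq$, and let $x$ be the center of the circle for $pq$. Give the child $C'$ the closed *sector*
$$\{x+\lambda(x-w):\ \lambda\ge0,\ w\text{ on the arc }pq\text{ on the side of }C'\},$$
and define the sector of $C''$ likewise. The two sectors cover the plane and share two boundary rays.

> $(\ast)$ If $y$ lies in the sector of $C'$, then every point of $C$ farthest from $y$ lies in $C'$.

To see this, put $x=0$ and $y=-\lambda w$, so that $|y-s|^2=|y|^2+|s|^2+2\lambda\langle w,s\rangle$. A point $s\in C\setminus C'$ has $|s|<|p|=|q|$. It also lies in the convex hull of the other arc, on which $\langle w,\cdot\rangle$ is maximized at $p$ or $q$. So $s$ is strictly closer to $y$ than one of $p,q$.

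In particular, on the two boundary rays the farthest points are among $p,q$.

**Deterministic query.** Let $Q$ be the union of the $m$ sets. We seek the minimizer $c^*$ of the strictly convex function $\Phi(y)=\max_{s\in Q}|y-s|^2$. We proceed by dimension.

*A point $y$.* Walk down each tree, following sectors that contain $y$. By $(\ast)$, this finds all of the at most three points of $Q$ farthest from $y$, in $O(m\log n)$ time. They determine $\Phi$ near $y$.

*A line $\ell$.* Let $y_\ell$ minimize $\Phi$ on $\ell$. Walk down all trees toward $y_\ell$, one level per round. The rays of each current node cut $\ell$ into at most three pieces, each within one sector. A binary search with point queries locates $y_\ell$ among all $O(m)$ cut points, and so selects a child in every tree.

The leaves reached hold $O(m)$ points, including all points farthest from $y_\ell$. By convexity, these points alone have the same minimizer on $\ell$. We find it from an upper envelope of lines, since their squared distances along $\ell$ differ by linear functions. The total time is $O(m\log^3n)$.

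A point query at $y_\ell$ now gives the position of $c^*$ relative to $\ell$. Either $y_\ell$ is a local minimum in the plane and equals $c^*$, or $\Phi$ decreases into one side of $\ell$. In the latter case $c^*$ is on that side, because $\{\Phi<\Phi(y_\ell)\}$ is convex and misses $\ell$.

*The plane.* Walk down all trees toward $c^*$ in the same way. In each round, (T3) locates $c^*$ relative to the lines supporting the $O(m)$ current rays, using $O(\log n)$ line queries. Finally, apply (T1) to the $O(m)$ points in the leaves reached. The total time is $O(m\log^5n)$.

**Randomized query.** It suffices to find $y_\ell$ in $O(\log n)$ time when $m\le4$. The walk in the plane then handles any four sets in $O(\log^2n)$ time. We then apply (T4), taking the $m$ sets as elements and letting $w$ be the radius of the smallest disk enclosing their union, with $w(\emptyset)=-\infty$. Its hypotheses hold because that disk is unique and has at most three support points. This gives $O(m\log^2n)$ expected time.

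So let $m\le4$. Identify $\ell$ with $\mathbb R$, and write $\varphi_A(y)=\max_{s\in A}|y-s|^2$ for each of the sets $A$. Among the functions attaining the maximum at $y_\ell$, one has nonnegative right derivative and one has nonpositive left derivative. Hence $y_\ell$ minimizes $\max(\varphi_A,\varphi_B)$ for some pair $A,B$, possibly equal. We solve all pairs and compare the answers by point queries.

In each walk below, we keep an interval $J$ that contains the desired minimizer and lies in all sectors chosen so far. We descend from a node as soon as it has no cut point in the interior of $J$. By $(\ast)$, at a cut point in $J$ the farthest points of that node's original set are known in $O(1)$ time. At a leaf, the same holds throughout $J$.

First find the minimizers $y_A$ of $\varphi_A$ and $y_B$ of $\varphi_B$ separately, shrinking $J$ according to the derivatives at the cut points. This takes $O(\log n)$ time.

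Say $y_A\le y_B$. The minimizer of $\max(\varphi_A,\varphi_B)$ lies in $J=[y_A,y_B]$, where $\varphi_A$ increases and $\varphi_B$ decreases. Walk down both trees together. Take cut points $\xi$ and $\eta$, interior to $J$, of the current nodes for $A$ and $B$ respectively. If one node is a leaf, use the other's cut point for both.

- If $\varphi_A(\xi)\le\varphi_B(\eta)$, then $\varphi_A\le\varphi_B$ at $\min(\xi,\eta)$. Discard the part of $J$ to the left of that point.
- Otherwise $\varphi_A>\varphi_B$ at $\max(\xi,\eta)$. Discard the part of $J$ to the right of that point.

Each step removes a cut point from the interior of $J$, and each node has at most two cut points. After $O(\log n)$ steps both nodes are leaves, and we finish in constant time.

This proves Lemma 6, and with it the Theorem. ∎
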